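\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\SOL}{\mathrm{SOL}}
\newcommand{\HOR}{\mathrm{HOR}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\horstab}{\textsc{Stabbing}}
\newcommand{\orthstab}{\textsc{HV-Stabbing}}

\title{A near-linear EPTAS for horizontal rectangle stabbing and a
$(3/2+\eps)$-approximation for the general problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A segment \emph{stabs} an axis-parallel rectangle if it meets two opposite
edges of it. Given $n$ rectangles, \horstab\ asks for horizontal segments of
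least total length that stab all of them, and \orthstab\ also allows vertical
segments. Khan, Subramanian, and Wiese gave a $(1+\eps)$-approximation with
running time $(n/\eps)^{O(1/\eps^3)}$ for the instances of \orthstab\ in which
no rectangle is wider than it is tall. They derived a PTAS for \horstab\ and a
$(2+\eps)$-approximation for \orthstab.

We strengthen their theorem and improve both of its consequences. For
\orthstab\ we give a polynomial-time $(3/2+\eps)$-approximation. For \horstab\
we give a deterministic $(1+\eps)$-approximation with running time
$f(\eps)\cdot n^{1+o(1)}$. We also prove that \orthstab\ is APX-hard, so the
general problem has no PTAS unless $\mathrm{P}=\mathrm{NP}$.
\end{abstract}

\section{Introduction}

The input of a rectangle stabbing problem is a set $\cR$ of $n$ closed
axis-parallel rectangles. We write each of them as $R=X(R)\times Y(R)$ and
assume that its width $w(R)$ and its height $h(R)$ are positive. A horizontal
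segment $J\times\{y\}$ \emph{stabs} $R$ if $X(R)\subseteq J$ and $y\in Y(R)$.
The definition for vertical segments is symmetric. The cost $c(\cL)$ of a set
$\cL$ of segments is the sum of their lengths. In the \emph{horizontal
rectangle stabbing problem} (\horstab) all rectangles must be stabbed by
horizontal segments at minimum cost. In the \emph{general rectangle stabbing
problem} (\orthstab) both directions may be used. These problems are special
cases of weighted geometric set cover, and they are motivated by frequency
allocation and by the design of Manhattan networks~\cite{CDFSW,Das}.

Chan, van Dijk, Fleszar, Spoerhase, and Wolff~\cite{CDFSW} proved that
\horstab\ is NP-hard and approximated both problems within constant factors.
For \horstab, Eisenbrand, Gallato, Svensson, and Venzin~\cite{EGSV} found an
$8$-approximation and a quasi-polynomial approximation scheme.

The best previous bounds that we know of are due to Khan, Subramanian, and
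Wiese~\cite{KSW}. Their main theorem is a $(1+\eps)$-approximation for
\orthstab\ in time $(n/\eps)^{O(1/\eps^3)}$, under the assumption that
$w(R)\le h(R)$ for all $R$. Stretching the input vertically turns it into a
PTAS for \horstab. Applying it separately to the tall and to the wide
rectangles gives a $(2+\eps)$-approximation for \orthstab. This leaves three
questions. Can the assumption be dropped? If not, can the factor $2$ be
beaten? And must the exponent of $n$ grow with $1/\eps$ for \horstab?

\subsection{Our results}

We answer all three questions. First, we extend the main theorem of~\cite{KSW}
to arbitrary instances of \orthstab. Let $\HOR_\eps$ be the minimum cost of
stabbing the rectangles with $w(R)>h(R)/\eps$ by horizontal segments. In time
$n^{O(1/\eps^3)}$ we compute a solution of cost at most
\[
  (1+\eps)\OPT+\eps\cdot\HOR_\eps
\]
(Theorem~\ref{thm:dp}). In the setting of~\cite{KSW} the last term is zero.
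From this bound we derive a $(3/2+\eps)$-approximation for all instances of
\orthstab, with running time $n^{O(1/\eps^6)}$ (Theorem~\ref{thm:hv}).

The dynamic program behind Theorem~\ref{thm:dp} is essentially that
of~\cite{KSW}; our contribution is its analysis. The difficulty is that a
vertical cut can hit a very wide rectangle whose stabbing segment in the
optimum is vertical and far from the cut. We therefore decompose the optimum
together with a horizontal solution for the very wide rectangles. The troublesome
rectangles then contain one of a few points of the cut, and short vertical
segments through these points stab them. To obtain the ratio $3/2+\eps$, we
first solve the very wide rectangles with horizontal segments at a large
discount. We keep only the vertical segments of that solution. Its horizontal
segments certify that the additive term is small for what remains.

Second, we give a deterministic $(1+\eps)$-approximation for \horstab\ that
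uses $n(\log n)^{2^{O(1/\eps^2)}}$ arithmetic operations
(Theorem~\ref{thm:eptas}). This is at most $f(\eps)\cdot n^{1+o(1)}$, where the
$o(1)$ term does not depend on~$\eps$, so the algorithm is an efficient PTAS
(EPTAS). The schemes in~\cite{EGSV,KSW} guess the $y$-coordinates of many
segments at once, with $\Theta(n)$ options for each. We instead guess how much
is spent between consecutive segments. After rounding, each such guess has only
polylogarithmically many options, and the $y$-coordinates can then be chosen
greedily.

Third, we show that \orthstab\ is APX-hard (Theorem~\ref{thm:apx}). Thus the
additive term in Theorem~\ref{thm:dp} cannot be removed unless
$\mathrm{P}=\mathrm{NP}$.

We do not determine the best possible ratio for \orthstab. Also, our EPTAS
handles only horizontal segments, and its function $f$ is doubly exponential.

\subsection{Further related work}

Khan, Subramanian, Widmann, and Wiese~\cite{KSWW} studied horizontal stabbing
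of rectilinear polygons. They obtained approximation schemes for some classes
of polygons and APX-hardness for polygons with eight edges. The variants of
\horstab\ in which the segments must come from a given list are
APX-hard~\cite{CDFSW}. Hitting rectangles with the fewest axis-parallel
\emph{lines} is a different problem. It has a $2$-approximation~\cite{GIK},
which is optimal by recent work of Elbassioni, Gajjala, and Ray~\cite{EGR}.

We use several known ideas. Cutting the plane into shifted strips goes back to
Hochbaum and Maass~\cite{HM}, and our small family of shifts is due to
Chan~\cite{Chan}. Charging horizontal cuts in a narrow strip to the segments
between them is taken from~\cite{EGSV,KSW}. The recursion in
Section~\ref{sec:eptas} is related to the exact algorithm for laminar instances
in~\cite{EGSV}. Storing a monotone value function by the points where it
crosses geometrically spaced thresholds is a technique from fully polynomial
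approximation schemes~\cite{Halman,SVV}.

\section{Dynamic program for general rectangle stabbing}\label{sec:dp}

In this section $\OPT(\cA)$ is the optimal cost of \orthstab\ for
$\cA\subseteq\cR$, and $\OPT=\OPT(\cR)$. We use the polynomial-time
$(2+\eps)$-approximation for \orthstab\ of~\cite{KSW} as a black box that
returns a solution $\ALG(\cA)$ of cost at most $3\,\OPT(\cA)$. Any other
constant factor would serve as well.

Fix an odd integer $p\ge3$ and let $W=p^3$. A rectangle $R$ is \emph{flat} if
$w(R)>p\cdot h(R)$.

\subsection{Description of the dynamic program}

A \emph{cell} is an open axis-parallel rectangle. For a cell $C$ and a set
$\cL$ of segments, let $\cR(C,\cL)$ be the set of input rectangles that are
contained in $C$ and are stabbed by no segment of $\cL$. A \emph{subproblem} is
a subset of $\cR$ that equals $\cR(C,\cL)$ for some $C$ and some $\cL$ with
$|\cL|\le3W+1$.

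We compute a solution $\SOL(\cA)$ for every subproblem $\cA$, in order of
increasing cardinality. We set $\SOL(\emptyset)=\emptyset$. For
$\cA\ne\emptyset$ we take the cheapest among $\ALG(\cA)$ and the following
candidates.
\begin{enumerate}
\item \emph{Add operation.} For a segment $\ell$, let $\cA-\ell$ consist of the
  rectangles of $\cA$ that $\ell$ does not stab. If $\cA-\ell$ is a subproblem
  other than $\cA$, then $\{\ell\}\cup\SOL(\cA-\ell)$ is a candidate.
\item \emph{Line operation.} For an axis-parallel line, let $\cA_0$ consist of
  the rectangles of $\cA$ that meet it, and let $\cA_1,\cA_2$ consist of those
  strictly on its two sides. The sets $\cA_1,\cA_2$ are subproblems. If both
  differ from $\cA$, then $\ALG(\cA_0)\cup\SOL(\cA_1)\cup\SOL(\cA_2)$ is a
  candidate.
\end{enumerate}
The output is $\SOL(\cR)$.

\begin{lem}\label{lem:dp}
The dynamic program returns a feasible solution in time $n^{O(p^3)}$. For every
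subproblem $\cA$, every segment $\ell$ such that $\cA-\ell$ is a subproblem,
and every axis-parallel line,
\begin{align}
 c(\SOL(\cA))&\le|\ell|+c(\SOL(\cA-\ell)),\label{eq:add}\\
 c(\SOL(\cA))&\le3\,\OPT(\cA_0)+c(\SOL(\cA_1))+c(\SOL(\cA_2)).\label{eq:line}
\end{align}
\end{lem}
\begin{proof}
Group cells by the rectangles they contain, segments by the rectangles they
stab, and lines by the partition they induce. This gives $O(n^4)$, $O(n^3)$,
and $O(n)$ classes. We use one member of each class, a shortest one in the case
of segments. So all subproblems can be listed in time $n^{O(W)}$, and each has
polynomially many candidates. All candidates are feasible by induction. The
inequalities are trivial if $\cA-\ell$, $\cA_1$, or $\cA_2$ equals $\cA$, and
otherwise they hold by construction.
\end{proof}

\subsection{Shifted grids}

For a \emph{shift} $j\in\{0,\dots,p-1\}$ and $t\in\Z$, the \emph{grid of level
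$t$} is the set $j/p+2^{-t}\Z$ of $x$-coordinates. For a fixed shift, the grid
of level $t$ is contained in the grid of level $t+1$.

\begin{lem}[cf.~\cite{Chan}]\label{lem:shift}
Let $t\ge0$. An interval of length less than $2^{-t}/p$ meets the grid of level
$t$ for at most one shift.
\end{lem}
\begin{proof}
All $p$ grids lie in $(2^{-t}/p)\Z$, and the interval contains at most one
point of this set. The grids are pairwise disjoint, because the odd number $p$
does not divide $(j-j')2^t$ for $j\ne j'$.
\end{proof}

The objects defined next are used only in the analysis. Let $S$ be an optimal
solution. Let $G$ be a cheapest set of horizontal segments that stabs all flat
rectangles. By merging segments we may assume that those in $G$ are pairwise
disjoint. Let $\Gamma$ be the disjoint union of $S$ and $G$, without segments
of length zero. We scale the plane so that $4p^2c(\Gamma)\le1$.

A segment $\ell\in S$ has \emph{size} $\sigma(\ell)=|\ell|$, and each of its
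endpoints has \emph{weight} $1$. A segment $\ell\in G$ has size
$\sigma(\ell)=|\ell|/p$, and each of its endpoints has weight $p$. In both
cases weight times size equals length. The \emph{footprint} of a horizontal
segment is its projection to the $x$-axis. The footprint of a vertical segment
$\ell$ with $x$-coordinate $x$ is $[x-p|\ell|,x+p|\ell|]$. The footprint of
any $\ell\in\Gamma$ has length at most $2p\,\sigma(\ell)$.

For $\lambda>0$ let $\Delta(\lambda)$ be the power of two in
$(2p^2\lambda,4p^2\lambda]$. We call $\ell\in\Gamma$ \emph{bad} if its
footprint contains a point of the grid with spacing $\Delta(\sigma(\ell))$.
This point is then unique, and we denote it by $x(\ell)$. By
Lemma~\ref{lem:shift}, each segment is bad for at most one shift. We fix a
shift for which
\begin{equation}\label{eq:bad}
 \sum_{\ell\text{ bad}}|\ell|\le c(\Gamma)/p .
\end{equation}

\subsection{Definition of the decision tree}

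We describe one sequence of operations that is available to the dynamic
program. It cuts cells in two, buys parts of segments of $S$, and \emph{marks}
endpoints of segments of $\Gamma$. Endpoints of different segments are treated
as distinct even if they coincide. The \emph{part} of $\ell$ in a cell $C$ is
the closure of $\ell\cap C$. To \emph{buy $\ell$ in $C$} means to add this part
to the solution. From then on $\ell$ counts as \emph{bought} for $C$ and for
all cells inside $C$. A segment \emph{crosses} $C$ if it meets $C$ and has no
endpoint in $C$.

We start with a cell that contains all rectangles, and with no marked
endpoints. A cell is processed only when the marked endpoints in it have total
weight at most $W$. To process a cell $C$, we apply the first of the following
rules that is applicable.

\paragraph{Rule 1.} Suppose that a segment $\ell\in S$ crosses $C$. We buy
$\ell$ in $C$ unless it is bought already. We cut $C$ along $\ell$ and process
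both new cells.

\paragraph{Rule 2.} Suppose that more than $2p$ segments of $G$ cross $C$. They
lie at distinct heights. We cut $C$ along one that has at least $p$ of them
above it and at least $p$ below it, and we process both new cells.

\paragraph{Rule 3.} Call a segment of $\Gamma$ \emph{pending} if it has an
unmarked endpoint in $C$. We go through the pending segments in order of
non-increasing size. For each one we mark its endpoints in $C$, and we buy it
in $C$ if it belongs to $S$. We stop once the newly marked weight is at least
$W$, or once no segment is pending. The marked weight in $C$ is now at most
$2W+2p\le3W$. If no segment is pending, then $C$ is a leaf of the tree.

Otherwise, let $\lambda_C$ be the largest size of a segment that is still
pending. Taking weighted quantiles, choose $x_1\le x_2$ such that the marked
endpoints in $C$ have weight at most $W$ in each of the ranges $x<x_1$,
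$x_1<x<x_2$, and $x>x_2$. Enclose each $x_i$ in a closed interval between two
consecutive points of the grid with spacing $\Delta(\lambda_C)$. We cut $C$
vertically, one cut after the other, at those ends of the two intervals that
lie in the $x$-range of $C$.

These are at most four cuts. At most two of the resulting cells lie over one of
the two intervals. The others avoid $x_1$ and $x_2$, so their marked weight is
at most $W$. We split each of the former by at most two horizontal cuts, again
at weighted quantiles, into cells of marked weight at most $W$. Each of these
at most four horizontal cuts has length at most $\Delta(\lambda_C)$. Finally,
we process all cells of the resulting partition of $C$.

\medskip
The procedure terminates. Rules~1 and~2 decrease the number of segments of
$\Gamma$ that meet the cell, Rule~3 decreases the number of unmarked endpoints
in it, and neither number ever increases. Any two cells that arise are nested
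or disjoint. We will use the following fact twice.

\begin{clm}\label{clm:pending}
After the marking in Rule~3, every segment of $S$ that meets $C$ is pending or
bought.
\end{clm}
\begin{proof}
Rule~1 does not apply to $C$, so the segment has an endpoint in $C$. If the
segment is not pending, then this endpoint was marked in a cell containing $C$,
and the segment was bought there.
\end{proof}

\subsection{Analysis of the decision tree}

Consider a cut of a cell $C'$. Its \emph{residue} is the set of rectangles that
are contained in $C'$, meet the cut, and are not stabbed by the parts bought in
$C'$ or in cells containing $C'$. Let $Z$ be the sum of $\OPT(\cA_0)$ over the
residues $\cA_0$ of all cuts.

\begin{lem}\label{lem:valid}
We have $c(\SOL(\cR))\le\OPT+3Z$.
\end{lem}
\begin{proof}
At any moment, associate with the current cell $C'$ the set $\cR(C',\cL)$,
where $\cL$ consists of the bought parts that meet $C'$. We first check that
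this is a subproblem. A part bought by Rule~1 is cut along at once and meets no
smaller cell, so $\cL$ contains at most one such part. If $\cL$ has other
members, let $C\supseteq C'$ be the last cell to which Rule~3 was applied. Each
of these members belongs to a different segment of $S$ that meets $C$. That
segment has an endpoint in $C$, which was marked when the segment was bought.
Hence there are at most $3W$ of them, and $|\cL|\le3W+1$.

Each purchase is therefore an add operation, and each cut is a line operation
whose set $\cA_0$ is the residue. At a leaf the subproblem is empty by
Claim~\ref{clm:pending}. A segment that is bought for a cell is not pending
there, so no rule buys it again. Thus each segment of $S$ is bought in pairwise
disjoint cells, and all purchases together cost at most $c(S)=\OPT$. The lemma
follows by summing \eqref{eq:add} and \eqref{eq:line} over the tree.
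\end{proof}

\begin{lem}\label{lem:residue}
We have $Z\le98\,c(\Gamma)/p$.
\end{lem}
\begin{proof}
The cuts of Rule~1 have empty residues. The residue of any horizontal cut is
stabbed by the cut itself, so it contributes at most the length of the cut.

\emph{Cuts of Rule~2.} Let $z(x)$ be the number of these cuts whose cell meets
the vertical line at $x$. Each of them creates two cells that meet this line
and are each crossed by at least $p$ segments of $G$. A binary forest with $z$
inner nodes has at least $z$ leaves, so at least $z(x)$ of these cells are
pairwise disjoint. Their $y$-ranges are then disjoint as well. Hence the line
meets at least $p\,z(x)$ segments of $G$. Integrating over $x$ shows that the
cuts of Rule~2 have total length at most $c(G)/p$.

\emph{Cuts of Rule~3.} Consider a non-leaf cell $C$ to which Rule~3 is applied,
and write $\lambda=\lambda_C$. Its horizontal cuts have total length at most
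$4\Delta(\lambda)\le16p^2\lambda$. Now take one of its vertical cuts, which
splits a cell $C'\subseteq C$ at the coordinate $x_0$. The grids are nested and
$\Delta$ is monotone. Therefore:
\begin{quote}
$(*)$ If $\ell\in\Gamma$ has size at most $\lambda$ and its footprint contains
$x_0$, then $\ell$ is bad and $x(\ell)=x_0$.
\end{quote}
Let $R$ be in the residue, so that $x_0\in X(R)$, and let $s\in S$ stab $R$.
The segment $s$ is not bought for $C$, since its bought part would stab $R$. By
Claim~\ref{clm:pending} it is pending, and so $|s|\le\lambda$.

Suppose first that $s$ is horizontal or that $R$ is not flat. Then the
footprint of $s$ contains $X(R)$; for vertical $s$ this holds because
$w(R)\le p\,h(R)\le p|s|$. So $(*)$ applies to $s$, and the part of $s$ in $C'$
stabs $R$.

Suppose now that $s$ is vertical and $R$ is flat. Then
$h(R)\le|s|\le\lambda$, and some $g\in G$ stabs $R$. If $\sigma(g)\le\lambda$,
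then $(*)$ applies to $g$, and the part of $g$ in $C'$ stabs $R$. Otherwise $g$
is not pending, so it crosses $C$ or has a marked endpoint in $C$. Since Rule~2
does not apply to $C$, there are at most $2p+3W/p\le4p^2$ such segments $g$.
If $y_g$ is the height of $g$, then $R$ contains the point $(x_0,y_g)$. Hence
$R$ is stabbed by $\{x_0\}\times[y_g-\lambda,y_g+\lambda]$.

So the residue is stabbed by at most $4p^2$ segments of length $2\lambda$,
together with the parts in $C'$ of the bad segments $\ell$ with $x(\ell)=x_0$.
Cells that are cut along the same vertical line are pairwise disjoint. By
\eqref{eq:bad}, the parts of bad segments therefore cost at most $c(\Gamma)/p$
over the whole tree. Apart from them, the cuts made for $C$ contribute at most
$16p^2\lambda_C+4\cdot8p^2\lambda_C=48p^2\lambda_C$.

The endpoints newly marked in $C$ have total weight at least $W$, and their
segments have size at least $\lambda_C$. Every endpoint is marked at most once,
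and weight times size equals length. Hence
$\sum_C W\lambda_C\le2c(\Gamma)$. Altogether,
\[
 Z\le\frac{c(G)}{p}+\frac{c(\Gamma)}{p}+48p^2\cdot\frac{2c(\Gamma)}{p^3}
  \le\frac{98\,c(\Gamma)}{p}.\qedhere
\]
\end{proof}

We can now state the extension of the main theorem of~\cite{KSW}.

\begin{thm}\label{thm:dp}
For every $\eps\in(0,1)$ and every instance of \orthstab, a solution of cost at
most $(1+\eps)\OPT+\eps\cdot\HOR_\eps$ can be computed in time
$n^{O(1/\eps^3)}$. Here $\HOR_\eps$ is the minimum cost of a set of horizontal
segments that stabs all rectangles with $w(R)>h(R)/\eps$.
\end{thm}
\begin{proof}
Let $p$ be the smallest odd integer with $p\ge294/\eps$. Every flat rectangle
has $w(R)>h(R)/\eps$, so $c(\Gamma)\le\OPT+\HOR_\eps$. Now apply
Lemmas~\ref{lem:dp}, \ref{lem:valid}, and~\ref{lem:residue}.
\end{proof}

In general $\HOR_\eps$ can be much larger than $\OPT$. We reduce it by paying
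once more for the vertical part of the optimum.

\begin{thm}\label{thm:hv}
For every $\eps\in(0,1)$, \orthstab\ can be approximated within a factor of
$3/2+\eps$ in time $n^{O(1/\eps^6)}$.
\end{thm}
\begin{proof}
Let $\eta=\eps/5$. Let $H$ and $V$ be the costs of the horizontal and of the
vertical segments in an optimal solution, so $H+V=\OPT$.

Let $\mathcal F=\{R\in\cR:w(R)>h(R)/\eta\}$. The map $(x,y)\mapsto(y,\eta x)$
turns each rectangle of $\mathcal F$ into one that is taller than it is wide.
It multiplies the length of a horizontal segment by $\eta$ and preserves the
length of a vertical one. We apply Theorem~\ref{thm:dp} with parameter $\eta$
to the image of $\mathcal F$, where the additive term vanishes, and we map the
solution back. This yields horizontal segments $\cL_h$ and vertical segments
$\cL_v$ that together stab $\mathcal F$ and satisfy
\[
 \eta\,c(\cL_h)+c(\cL_v)\le(1+\eta)(\eta H+V).
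\]
In particular, $c(\cL_v)\le V+2\eta\,\OPT$ and $c(\cL_h)\le2\,\OPT/\eta$.

Let $\cR'$ be the set of input rectangles not stabbed by $\cL_v$. Each
$R\in\cR'$ with $w(R)>h(R)/\eta^2$ belongs to $\mathcal F$ and is thus stabbed
by $\cL_h$. So Theorem~\ref{thm:dp} with parameter $\eta^2$ gives a solution
for $\cR'$ of cost at most
\[
 (1+\eta^2)\OPT+\eta^2c(\cL_h)\le(1+3\eta)\OPT .
\]
Adding $\cL_v$ gives a solution for $\cR$ of cost at most $(1+\eps)\OPT+V$.
With the two axes exchanged, the same algorithm gives cost at most
$(1+\eps)\OPT+H$. We return the cheaper solution and use
$\min\{H,V\}\le\OPT/2$.
\end{proof}

\section{Horizontal stabbing in near-linear time}\label{sec:eptas}

In this section all segments are horizontal, and $\OPT$ is the optimal cost of
\horstab. Arithmetic operations and comparisons take unit time, and we assume
$n\ge4$. Fix an odd integer $p\ge3$ with $p=\Theta(1/\eps)$, and let
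\[
 K=p^2,\qquad B=2^K,\qquad m=pB .
\]

\subsection{Preprocessing step}

We begin as in~\cite{EGSV,KSW}. The largest width $w_{\max}$ is at most $\OPT$.
We stab each rectangle of width less than $w_{\max}/(pn)$ by a segment of its
own, at total cost at most $\OPT/p$. For the remaining rectangles, the
connected components of $\bigcup_RX(R)$ define independent instances. Each
component has length at most $n\,w_{\max}$. We solve them separately, so we may
assume that there is only one. After translating and scaling it, every
rectangle satisfies
\[
 X(R)\subseteq\Bigl[\frac1{3p},\frac2{3p}\Bigr]
 \qquad\text{and}\qquad w(R)\ge\frac1{3p^2n^2}.
\]

\subsection{Canonical solutions}

The algorithm tries all shifts $j\in\{0,\dots,p-1\}$ and all
$r\in\{0,\dots,K-1\}$. Fix one pair $(j,r)$. A \emph{level-$t$ interval} is a
closed interval between consecutive points of the grid of level $t$. We define
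a rooted tree in which every node $u$ has an interval $I_u$, its \emph{span}.
Every inner node also has a set of subintervals of its span, its \emph{shapes}.
There are three kinds of nodes.
\begin{itemize}
\item A \emph{strip node} $u$ has a level $T\equiv r\pmod K$, and its span is a
  level-$T$ interval. Its shapes are all subintervals of positive length with
  both ends in the grid of level $T+K$. Each of the $B$ level-$(T+K)$ intervals
  in $I_u$ is the span of a strip node that is a child of $u$.
\item For such a node $u$ and each point $x$ of the grid of level $T+K$ in the
  interior of $I_u$, a path of \emph{centered nodes} $(x,t)$,
  $t=T+K+1,T+K+2,\dots$, hangs from $u$. The span of $(x,t)$ is
  $[x-2^{-t},x+2^{-t}]$, and this is its only shape.
\item Every strip node and every centered node has one \emph{leaf} child for
  each of its shapes. The span of the leaf is that shape.
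\end{itemize}
The root is the strip node of level $r-K<0$ whose span contains $(0,1/p)$. It
exists because no grid of level at most $0$ meets this open interval. Each
inner node $u$ has at most $B^2$ shapes and at most $B^2$ children, and each of
its shapes has length at least $|I_u|/B$. A shape $J$ of $u$ \emph{covers} a
child $v$ if $I_v\subseteq J$.

We place each rectangle $R$ in a leaf. Let $u$ be the deepest strip node whose
span contains $X(R)$, and let $T$ be its level. The interior of $X(R)$ contains
a point of the grid of level $T+K$. Suppose that $X(R)$ lies in the span of a
centered node on a path hanging from $u$. Then this grid point must be the
center of the path, and we place $R$ in the leaf child of the deepest such
node. Otherwise, we place $R$ in the leaf child of $u$ whose span is the
shortest shape containing $X(R)$. We say that $R$ is \emph{below} every node on
the path from the root to its leaf, including the leaf. The spans of all these
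nodes contain $X(R)$.

A \emph{triple} $(u,J,y)$ consists of an inner node $u$, a shape $J$ of $u$,
and a height $y$. Its cost is $|J|$. It \emph{serves} $R$ if $y\in Y(R)$ and
$R$ is below a child of $u$ that $J$ covers. A \emph{canonical solution} is a
set of triples that serves every rectangle.

\begin{clm}\label{clm:serve}
Let $(u',J,y)$ be a triple such that $J\times\{y\}$ stabs $R$. The triple
serves $R$ if $u'$ is a strip node, and also if $u'$ is a centered node whose
center lies in the interior of $X(R)$.
\end{clm}
\begin{proof}
Let $u$ be the deepest strip node whose span contains $X(R)$. If $u'$ is a
strip node, then it is $u$ or a proper ancestor of $u$. In the second case $J$
is a union of spans of strip children of $u'$. It contains $X(R)$, so it covers
the strip child whose span contains $X(R)$. Now let $u'=u$. If $R$ is in a leaf
child of $u$, then $J$ contains the shortest shape that contains $X(R)$.
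Otherwise $R$ is below the first node of a path whose center $x$ is interior to
$X(R)$. Then $J$ contains $[x-2^{-T-K},x+2^{-T-K}]$, where $T$ is the level of
$u$, and so it covers that node.

If $u'$ is a centered node whose center is interior to $X(R)$, then its path
hangs from $u$. By the placement rule, $R$ is below $u'$. The only shape of
$u'$ covers all children of $u'$.
\end{proof}

\begin{lem}\label{lem:canonical}
For some pair $(j,r)$ there is a canonical solution with at most $3n$ triples
and cost at most $(1+12/p)\OPT$.
\end{lem}
\begin{proof}
Choose $j$ and $r$ uniformly at random. Take an optimal solution with at most
$n$ segments, all lying over $[1/(3p),2/(3p)]$. For one of its segments
$J\times\{y\}$, let $t$ be the largest integer with $|J|<2^{-t}/p$. Then
$t\ge0$ and $2^{-t}\le2p|J|$. We replace the segment by at most three triples
of height $y$ that serve all rectangles it stabs.

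Suppose that $J$ avoids the grid of level $t$. Let $T\equiv r\pmod K$ satisfy
$T\le t<T+K$. Then $J$ lies in the span of a strip node of level $T$. We extend
$J$ to the shortest shape of this node that contains it, and
Claim~\ref{clm:serve} applies. The length grows by at most
$2\cdot2^{-T-K}\le4p|J|\,2^{-(T+K-t)}$. Since $T+K-t$ is uniform on
$\{1,\dots,K\}$, this bound has expectation at most $4p|J|/K=4|J|/p$.

Suppose instead that $J$ contains a point $x$ of the grid of level $t$. By
Lemma~\ref{lem:shift} this has probability at most $1/p$. Choose $t'$ with
$|J|\le2^{-t'}<2|J|$, and note that $t'>t$. We use the three intervals
\[
 J^-=[x-2^{-t'},x],\qquad J^+=[x,x+2^{-t'}],\qquad J^-\cup J^+ ,
\]
whose total length is less than $8|J|$. The first two are level-$t'$ intervals,
so they are shapes of strip nodes. For the third, let $u$ be the deepest strip
node with $x$ in the interior of its span, and let $T$ be its level. The point
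$x$ belongs to the grid of level $T+K$ but not to that of level $T$. Hence
$t'>T$ and $J^-\cup J^+\subseteq I_u$. If $t'\le T+K$, then $J^-\cup J^+$ is a
shape of $u$. Otherwise it is the shape of the centered node $(x,t')$. If
$X(R)\subseteq J$, then $X(R)$ lies in $J^-$, lies in $J^+$, or has $x$ in its
interior. In each case Claim~\ref{clm:serve} applies to one of the triples.

The expected cost for this segment is at most $(1+4/p+8/p)|J|$, and we sum over
all segments.
\end{proof}

\subsection{Description of the dynamic program}

We delete all nodes that have no rectangle below them, together with their
triples. Every remaining span has length at least $1/(3p^2n^2)$, so the tree
now has depth $O(K+\log n)$. It can be built by following each rectangle down
from the root. Next, directly above each inner node $u$ we insert a path of
$d=\lceil\log_2(3n+1)\rceil$ \emph{copies}. A copy has span $I_u$, the single
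shape $I_u$, and a single child. Let $\hat u$ be the topmost copy of $u$, with
$\hat u=u$ for a leaf. The resulting tree has depth $D=O((K+\log n)\log n)$,
and we call its root $o$.

For each node $u$ and $a,b\in[-\infty,\infty]$ we define a value $F^*_u(a,b)$.
It is meant to pay for the rectangles below $u$ with $Y(R)\subset(a,b)$, where
$(a,b)$ is empty if $a\ge b$. For a leaf, $F^*_u(a,b)$ is $0$ if there is no
such rectangle and $\infty$ otherwise.

For an inner node $u$, a \emph{plan} is a sequence
$(J_1,y_1),\dots,(J_q,y_q)$ with $0\le q\le m$, where each $J_i$ is a shape of
$u$ and $y_i\in[-\infty,\infty]$. The heights need not be sorted. We put
$y_0=a$ and $y_{q+1}=b$. The \emph{index list} of a child $v$ consists of $0$,
the indices $i$ for which $J_i$ covers $v$, and $q+1$. If $i<k$ are consecutive
in this list, we call $(v,i,k)$ a \emph{gap}. The gaps depend only on the
shapes $J_1,\dots,J_q$. We define
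\begin{equation}\label{eq:rec}
 F^*_u(a,b)=\min_{\text{plans}}\Bigl(\sum_{i=1}^q|J_i|
   +\sum_{\text{gaps }(v,i,k)}F^*_v(y_i,y_k)\Bigr).
\end{equation}

\begin{lem}\label{lem:sparse}
For the pair $(j,r)$ of Lemma~\ref{lem:canonical} we have
$F^*_o(-\infty,\infty)\le(1+1/p)(1+12/p)\OPT$.
\end{lem}
\begin{proof}
Fix the canonical solution of Lemma~\ref{lem:canonical}. For a node $u$ that is
not a copy, let $c_u(a,b)$ be the cost of the triples that lie in the subtree
of $u$ and have height in $(a,b)$. We show the following by induction from the
leaves. If these triples serve every rectangle below $u$ with
$Y(R)\subset(a,b)$, then $F^*_{\hat u}(a,b)\le(1+1/p)\,c_u(a,b)$. For the root
this is the lemma.

A leaf has no triples. So the hypothesis says that there is no such rectangle,
and the value is $0$.

Let $u$ be an inner node with $q'$ triples of height in $(a,b)$. Sort them by
height and select the height of every $m$-th one. At most $3n\le2^d-1$ heights
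are selected. The $d$ copies of $u$ can place the shape $I_u$ at all of them:
each copy uses a median of the selected heights in its current interval, or the
empty plan if there is none. This costs at most $(q'/m)|I_u|$. Since each shape
of $u$ has length at least $|I_u|/B$, this is at most $1/p$ times the cost of
the $q'$ triples.

We reach $u$ with pairwise disjoint open intervals, each containing the heights
of fewer than $m$ triples of $u$. For each interval we use these triples,
sorted by height, as the plan. Consider a gap $(\hat v,i,k)$ and a rectangle
$R$ below $v$ with $Y(R)\subset(y_i,y_k)$. A triple of $u$ that serves $R$
would cover $v$ and have its height in $(y_i,y_k)$. Its index would then lie
between $i$ and $k$ in the index list, which is impossible. Hence $R$ is served
within the subtree of $v$, and by induction
$F^*_{\hat v}(y_i,y_k)\le(1+1/p)\,c_v(y_i,y_k)$. For a fixed $v$ the intervals
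$(y_i,y_k)$ are pairwise disjoint, so summing these bounds completes the
induction.
\end{proof}

We now round the values. Let $\delta=1/(pD)$. The \emph{budgets} are $0$ and
the integer powers of $1+\delta$, from the last one below $1/(3p^2n^2B)$ to the
first one above $2n$. Their number is $N=(p\log n)^{O(1)}$. We define $F_u$ by
the same recursion as $F^*_u$, except that at each inner node the minimum in
\eqref{eq:rec} is rounded up to a budget, or to $\infty$ if it exceeds all
budgets. Every shape is longer than the smallest positive budget. So rounding a
value of at most $2n$ increases it by a factor of at most $1+\delta$. By
induction, a node of height $h$ in the tree satisfies
$F_u(a,b)\le(1+\delta)^hF^*_u(a,b)$ whenever the right side is at most $2n$.
Since $\OPT\le n/(3p)$, Lemma~\ref{lem:sparse} gives, for the right pair
$(j,r)$,
\begin{equation}\label{eq:value}
 F_o(-\infty,\infty)\le e^{1/p}(1+1/p)(1+12/p)\OPT .
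\end{equation}

\subsection{Evaluating the dynamic program}

In \eqref{eq:rec}, $a$ occurs only as a first argument and $b$ only as a second
argument. So the following properties pass from the leaves to all nodes.
\begin{enumerate}
\item[(i)] $F_u(a,b)$ is non-increasing in $a$ and non-decreasing in $b$.
\item[(ii)] $F_u(a,b)$ depends on $a$ only through the set of rectangles below
  $u$ with $\min Y(R)>a$. It depends on $b$ only through the set of those with
  $\max Y(R)<b$.
\end{enumerate}
Empty plans show that $F_u(a,-\infty)=0$. Together with (ii), this implies that
for each budget $\beta$ the maximum
\[
 \rho_u(a,\beta)=\max\{b\in[-\infty,\infty]:F_u(a,b)\le\beta\}
\]
exists. It is non-decreasing in $a$. We tabulate $\rho_u$ in place of $F_u$. If
$n_u$ rectangles are below $u$, then by (ii) the table has at most $(n_u+1)N$
entries, and an entry can be looked up by binary search.

For a leaf, $\rho_u(a,\beta)$ is the least value of $\max Y(R)$ among its
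rectangles with $\min Y(R)>a$, where $\min\emptyset=\infty$. For an inner node
$u$ and a budget $\beta$, a \emph{pattern} consists of shapes $J_1,\dots,J_q$
of $u$ with $q\le m$ and a budget $\beta_{v,i,k}$ for each gap, such that
$\sum_i|J_i|+\sum\beta_{v,i,k}\le\beta$. Given $a$, the \emph{greedy heights}
of the pattern are $y_0=a$ and
\[
 y_k=\min\{\rho_v(y_i,\beta_{v,i,k}):(v,i,k)\text{ is a gap}\}
 \qquad\text{for }k=1,\dots,q+1 .
\]

\begin{lem}\label{lem:greedy}
For every inner node $u$, the value $\rho_u(a,\beta)$ is the maximum of the
last greedy height $y_{q+1}$ over all patterns.
\end{lem}
\begin{proof}
By (i), the greedy heights of any pattern satisfy
$F_v(y_i,y_k)\le\beta_{v,i,k}$ for each gap. They therefore form a plan showing
that $F_u(a,y_{q+1})\le\beta$. So $y_{q+1}\le\rho_u(a,\beta)$.

Conversely, let $b=\rho_u(a,\beta)$ and take a plan that attains $F_u(a,b)$,
with heights $y^*_0=a,y^*_1,\dots,y^*_{q+1}=b$. Its shapes and the budgets
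$\beta_{v,i,k}=F_v(y^*_i,y^*_k)$ form a pattern. The greedy heights of this
pattern satisfy $y_k\ge y^*_k$ by induction on $k$, since for each gap
$(v,i,k)$ we have
\[
 \rho_v(y_i,\beta_{v,i,k})\ge\rho_v(y^*_i,\beta_{v,i,k})\ge y^*_k .
\]
In particular $y_{q+1}\ge b$.
\end{proof}

\begin{thm}\label{thm:eptas}
For every $\eps\in(0,1)$, a deterministic algorithm approximates \horstab\
within a factor of $1+\eps$ in time $n(\log n)^{2^{O(1/\eps^2)}}$. In
particular, \horstab\ has an EPTAS with running time $f(\eps)\cdot n^{1+o(1)}$.
\end{thm}
\begin{proof}
For each of the $pK$ pairs $(j,r)$ we fill the tables bottom-up using
Lemma~\ref{lem:greedy}. With each entry we store a best pattern and its greedy
heights. Every rectangle is below at most $D+1$ nodes, so there are $O(nDN)$
entries. For each entry there are at most
\[
 (m+1)\cdot B^{2m}\cdot N^{B^2(m+1)}=(\log n)^{2^{O(p^2)}}
\]
patterns, and each pattern needs at most $B^2(m+1)$ lookups. This is within the
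claimed time.

It remains to recover the segments. A \emph{call} $(u,a,\beta)$ receives a
nonempty list of rectangles below $u$ that satisfy
$Y(R)\subset(a,\rho_u(a,\beta))$. No such list exists for a leaf, so $u$ is an
inner node. The call outputs the segments $J_i\times\{y_i\}$ of the stored
pattern for which $y_i$ is finite. Let $R$ be a listed rectangle, below the
child $v$. Let $k$ be the first index in the index list of $v$ with
$y_k\ge\min Y(R)$. It exists and is not $0$, because
$Y(R)\subset(y_0,y_{q+1})$. If $y_k\in Y(R)$, then $k\le q$ and
$X(R)\subseteq I_v\subseteq J_k$, so $R$ is stabbed. Otherwise
$Y(R)\subset(y_i,y_k)$ for the gap $(v,i,k)$. Since
$y_k\le\rho_v(y_i,\beta_{v,i,k})$, we can pass $R$ to the call
$(v,y_i,\beta_{v,i,k})$. We make one such call for each gap that receives a
rectangle. By induction, a call stabs its whole list at cost at most $\beta$.

We start with the list of all rectangles and the call $(o,-\infty,\beta)$,
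where $\beta$ is the least budget with $\rho_o(-\infty,\beta)=\infty$. Thus
$\beta=F_o(-\infty,\infty)$. A pair $(j,r)$ without such a budget is skipped.
Each rectangle takes part in at most $D$ calls, so the recovery is also within
the claimed time. By \eqref{eq:value}, the best solution found costs
$(1+O(1/p))\OPT$, including the segments from the preprocessing. This is at
most $(1+\eps)\OPT$ for a suitable $p=\Theta(1/\eps)$. The last statement
follows from $(\log n)^\kappa\le2^{\kappa^2}\cdot2^{(\log\log n)^2}$.
\end{proof}

\section{APX-hardness of general rectangle stabbing}\label{sec:apx}

Minimum vertex cover is APX-hard on $3$-regular graphs~\cite{AK,CC}. We reduce
from this problem, using the standard device of subdividing every edge
twice~\cite{Poljak}. Vertices become columns and edges become rows. Columns and
rows can cross without interacting, so the graph need not be planar.

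Let the graph have vertices $1,\dots,\nu$ and edges numbered $1,\dots,3\nu/2$,
and let $M=10\nu$. Put $X_i=[Mi,Mi+1]$ for each vertex $i$ and $Y_e=[Me,Me+1]$
for each edge $e$. We create the following rectangles.
\begin{itemize}
\item For an edge $e$ with ends $i<j$, we create the unit squares
  $X_i\times Y_e$ and $X_j\times Y_e$ and the \emph{wide} rectangle
  $[Mi,Mj+1]\times Y_e$.
\item For a vertex $i$ with incident edges $e<f<g$, let
  \[
   (z_1,\dots,z_5)=(Me,\ Me+M/2,\ Mf,\ Mf+M/2,\ Mg).
  \]
  We create the four \emph{tall} rectangles $X_i\times[z_k,z_{k+1}]$,
  $k=1,\dots,4$.
\end{itemize}

\begin{lem}\label{lem:vc}
A vertex cover $U$ yields a solution of cost $|U|+7\nu/2$. Conversely, from a
solution $\cL$ one can compute in polynomial time a vertex cover of size at
most $c(\cL)-7\nu/2$.
\end{lem}
\begin{proof}
For $i\in U$ take the segments $X_i\times\{z_k\}$ with $k=1,3,5$. They stab the
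tall rectangles and the three squares over $X_i$. For $i\notin U$ take those
with $k=2,4$, which stab the tall rectangles. For each edge, at most one of its
two squares is still unstabbed. One vertical unit segment stabs this square, if
there is one, and the wide rectangle of the edge. The total cost is
$2\nu+|U|+3\nu/2$.

For the converse, if $c(\cL)\ge9\nu/2$ we take all vertices. Otherwise every
segment is shorter than $M/2$. Then tall rectangles are stabbed only
horizontally and wide rectangles only vertically. Moreover, a horizontal
segment stabs rectangles with only one $x$-range $X_i$, and a vertical segment
stabs rectangles with only one $y$-range $Y_e$. Let $a_i$ be the number of
horizontal segments that stab a rectangle with $x$-range $X_i$. Let $b_e$ be
the number of vertical segments that stab a rectangle with $y$-range $Y_e$. All
these segments have length at least $1$, so
$\sum_ia_i+\sum_eb_e\le c(\cL)$.

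The wide rectangles force $b_e\ge1$. A horizontal segment stabs at most two of
the four tall rectangles of $i$, so $a_i\ge2$. If $a_i=2$, then the two
segments lie at heights $z_2$ and $z_4$ and stab no square. Hence, if
$a_i=a_j=2$ for an edge $e=\{i,j\}$, then both squares of $e$ are stabbed
vertically, and $b_e\ge2$. We take all vertices with $a_i\ge3$ and one end of
each edge with $b_e\ge2$. This is a vertex cover of size at most
$\sum_i(a_i-2)+\sum_e(b_e-1)\le c(\cL)-7\nu/2$.
\end{proof}

\begin{thm}\label{thm:apx}
\orthstab\ is APX-hard, even if all coordinates are polynomially bounded
integers and the shorter side of every rectangle has length $1$.
\end{thm}
\begin{proof}
Let $\tau$ be the size of a minimum vertex cover. Each vertex covers three
edges, so $\tau\ge\nu/2$. By Lemma~\ref{lem:vc}, $\OPT=\tau+7\nu/2\le8\tau$.
By the same lemma, a solution of cost at most $(1+\eps)\OPT$ yields a vertex
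cover of size at most $\tau+\eps\,\OPT\le(1+8\eps)\tau$.
\end{proof}

\end{document}
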